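# A short proof of the Loday–Stein theorem on parametrized braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loday and Stein showed that their parametrized braid groups of types $A$ and $D$ are semidirect products of a Steinberg group and a braid group. We derive both cases from one elementary lemma, which presents a root system as a set with a braid group action. The proof uses no generators of the pure braid group and no description of root stabilizers. The same lemma gives the theorem that Loday and Stein announced for all crystallographic root systems, after a correction of signs that we show to be necessary.

## 1. Introduction

### 1.1 The theorem

Let $\Phi$ be a finite reduced crystallographic root system, with simple roots $\alpha_i$, simple reflections $s_i$ and Weyl group $W$. Let $m_{ij}$ be the order of $s_is_j$. The braid group $B$ has generators $y_i$ and relations $y_iy_j\cdots=y_jy_i\cdots$, with $m_{ij}$ letters on each side. It acts on $\Phi$ through $W$.

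Loday and Stein [LS] treat two cases:

- $\Phi=A_{n-1}$, with nodes $1<\dots<n-1$;
- $\Phi=D_n$ ($n\ge3$), with nodes $2,2'<3<\dots<n$, where $2$ and $2'$ are joined to $3$.

Let $A$ be an associative ring, not necessarily commutative or unital. The *parametrized braid group* $Br(\Phi,A)$ has generators $y_i(a)$, $a\in A$, and relations

$$
\begin{aligned}
&\text{(R1)}&y_i(a)\,y_i(0)\,y_i(b)&=y_i(0)\,y_i(0)\,y_i(a+b),\\
&\text{(R2)}&y_i(a)\,y_j(b)&=y_j(b)\,y_i(a)&&(m_{ij}=2),\\
&\text{(R3)}&y_i(a)\,y_j(b)\,y_i(c)&=y_j(c)\,y_i(b+ac)\,y_j(a)&&(m_{ij}=3,\ i<j).
\end{aligned}
$$

Their Steinberg group, which we write $S(\Phi,A)$, has generators $x_\alpha(a)$, $\alpha\in\Phi$, and relations

$$
\begin{aligned}
&\text{(S0)}&x_\alpha(a)\,x_\alpha(b)&=x_\alpha(a+b),\\
&\text{(S1)}&x_\alpha(a)\,x_\beta(b)&=x_\beta(b)\,x_\alpha(a)&&(\alpha+\beta\notin\Phi\cup\{0\}),\\
&\text{(S2)}&x_\alpha(a)\,x_\beta(b)&=x_\beta(b)\,x_{\alpha+\beta}(ab)\,x_\alpha(a)&&((\alpha,\beta)\text{ admissible}).
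\end{aligned}
$$

In type $A$ the admissible pairs are $(\epsilon_p-\epsilon_q,\epsilon_q-\epsilon_r)$ with $p,q,r$ distinct, so $S(A_{n-1},A)=St_n(A)$. In type $D$ they are all pairs whose sum is a root [LS, Definition 3.2.1]. The group $B$ acts on $S(\Phi,A)$ through $W$, by $w\cdot x_\alpha(a)=x_{w\alpha}(a)$.

**Theorem 1** ([LS, Theorems 2.3.1 and 3.2.2]). *For $\Phi=A_{n-1}$ or $D_n$, the assignment $y_i(a)\mapsto x_{\alpha_i}(a)\,y_i$ defines an isomorphism*
$$\phi:Br(\Phi,A)\longrightarrow S(\Phi,A)\rtimes B.$$

In [LS] the ring is commutative in type $D$; our proof does not use this. All references to the text of [LS] are to the arXiv version.

### 1.2 Previous work

Kassel and Reutenauer [KR] proved the type $A$ statement modulo the relations $y_i(0)^2=1$.

The only proof of Theorem 1 that I know is that of [LS]. Its core is the Pure Braid Lemma, which says that $y_i(a)y_i(0)^{-1}$ commutes with the pure braid group. This is checked case by case on generators of that group. Type $A$ uses the classical generators. Type $D$ uses generators extracted from Digne–Gomi [DG], followed by several pages of computation with braid words. A separate conjugation lemma deals with root stabilizers, and further computations verify the relations in each direction.

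The closest later work is Allcock's [Al]. For commutative rings and all root systems, he presents the semidirect product of the Steinberg group with an extension of $W$. His proof uses Brink's theorem on reflection centralizers [Br]. The action of the squares of the Weyl generators is imposed among his relations, whereas here it has to be derived.

### 1.3 What is new

We replace the Pure Braid Lemma, the generators of the pure braid group and the conjugation lemma by a single Root Lemma (§2). Its proof is one induction on height, the same for every root system. Theorem 1 then follows by rewriting the relations once, which gives both $\phi$ and its inverse (§3). **Sections 2 and 3 are the whole proof of Theorem 1.**

Section 4 treats the general statement [LS, Theorem 1.4.1], whose remaining cases were deferred to a sequel. With the usual Steinberg group and the printed relation (R3), that statement is false in type $D$. We use the Root Lemma to prove it for every root system with the relations corrected (Theorem 2).

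The substitution $y_i(a)y_i(0)^{-1}$ and the plan of inverting $\phi$ by conjugating these elements come from [LS]. Induction through dihedral subgroups is a standard device, familiar from the Matsumoto–Tits theorem on reduced words.

### 1.4 Standard facts

Write $\Phi_{ij}$ for the set of roots in the span of $\alpha_i$ and $\alpha_j$. "Higher" and "lower" refer to height. We use four textbook facts [Bo, Ch. VI, §1], [H, Ch. 1].

**(F1)** Every root is $W$-conjugate to a simple root. The reflection $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$, and it lowers $\beta$ exactly when $(\beta,\alpha_i)>0$. A nonempty sum $v$ of positive roots has $(v,\alpha_k)>0$ for some $k$.

**(F2)** Suppose $(\beta,\alpha_j)\ge0$ and $(\beta,\alpha_k)\ge0$. Then $\beta$ is strictly higher than the rest of its $\langle s_j,s_k\rangle$-orbit, and its stabilizer in $\langle s_j,s_k\rangle$ is generated by those of $s_j,s_k$ that fix it [H, §1.12].

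**(F3)** For non-proportional roots, $(\alpha,\beta)$ is $0$ or $\pm\frac12\max(|\alpha|^2,|\beta|^2)$.

**(F4)** Any two non-proportional roots can be moved by one element of $W$ into some $\Phi_{ij}^+$.

To see (F4), take a linear form that vanishes on the plane of the two roots and on no root outside it. Perturb it slightly to a regular form that is positive on both roots. The plane is spanned by two simple roots of the resulting positive system, and $W$ is transitive on positive systems.

## 2. The Root Lemma

Let $B$ act on a set $X$, and let $e=(e_i)$ be a family of points indexed by the nodes. For $i\ne j$, form the list with $m_{ij}$ terms
$$L_{ij}(e)=(e_i,\ y_ie_j,\ y_iy_je_i,\ \dots).$$
When $X=\Phi$ and $e_i=\alpha_i$, this lists $\Phi_{ij}^+$ in angular order from $\alpha_i$ to $\alpha_j$.

**Root Lemma.** *Suppose that*

- **(a)** $y_i^2e_i=e_i$ *for all $i$;*
- **(b)** $L_{ji}(e)$ *is the reverse of $L_{ij}(e)$ for all $i\neq j$.*

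*Then there is a $B$-equivariant map $\Phi\to X$, $\beta\mapsto e_\beta$, with $e_{\alpha_i}=e_i$.*

For $m_{ij}=2$, condition (b) says $y_ie_j=e_j$. For $m_{ij}=3$ it says $y_ie_j=y_je_i$ and $y_iy_je_i=e_j$. In both cases $i$ and $j$ may be exchanged.

*Proof.* Call an arrow $\beta\xrightarrow{\,i\,}s_i\beta$ *good* if $y_ie_\beta=e_{s_i\beta}$. We must define the $e_\beta$ so that every arrow is good.

**Step 1: rank two.** Put $e_{\alpha_i}=e_i$, and define $e_\beta$ on $\Phi^+_{ij}$ by matching its angular order with $L_{ij}(e)$. This is consistent by (b), since two different sets $\Phi_{ij}^+$ share at most a simple root. The generator $y_i$ carries the first $m_{ij}-1$ terms of $L_{ji}$ to the last $m_{ij}-1$ terms of $L_{ij}$, both in $X$ and in $\Phi$. So all arrows within $\Phi_{ij}^+$ labelled $i$ or $j$ are good.

**Step 2: positive roots.** For each non-simple positive root $\beta$, choose a node $j(\beta)$ with $(\beta,\alpha_{j(\beta)})>0$, and define recursively
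$$e_\beta=y_{j(\beta)}\,e_{s_{j(\beta)}\beta}.$$
This agrees with Step 1, because $j(\beta)$ lies in the support of $\beta$.

We show that every arrow between positive roots is good, by induction on the height of its higher endpoint $\beta$. Step 1 covers simple $\beta$, so let $\beta$ be non-simple.

Suppose that $j\ne k$ satisfy
$$(\beta,\alpha_j)>0,\qquad(\beta,\alpha_k)\ge0,\qquad\beta\notin\Phi_{jk}.\tag{$*$}$$
Let $\delta$ be the image of $\beta$ under the longest element of $\langle s_j,s_k\rangle$. The two sides of the braid relation trace two paths of length $m_{jk}$ through positive roots:
$$
\begin{aligned}
P:&\quad\delta\to\cdots\xrightarrow{\,k\,}s_j\beta\xrightarrow{\,j\,}\beta,\\
Q:&\quad\delta\to\cdots\xrightarrow{\,j\,}s_k\beta\xrightarrow{\,k\,}\beta.
\end{aligned}
$$
By (F2), every vertex before the last is strictly lower than $\beta$, except that $s_k\beta$ may equal $\beta$. By induction, *every arrow of $P$ or $Q$ that does not end at $\beta$ is good.* We use this observation twice.

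*Arrows into $\beta$, including loops.* These are the arrows $s_k\beta\xrightarrow{k}\beta$ with $(\beta,\alpha_k)\ge0$. The one labelled $j=j(\beta)$ is good by definition. For $k\neq j$, Step 1 lets us assume $(*)$. All arrows of $P$ and $Q$, except the last arrow of $Q$, are now known to be good. (If $s_k\beta=\beta$, the penultimate arrow of $Q$ is the last arrow of $P$.) Applying the braid relation to $e_\delta$ therefore gives $e_\beta=y_ke_{s_k\beta}$.

*Arrows down from $\beta$.* Now let $j$ be any node with $(\beta,\alpha_j)>0$, and put $\gamma=s_j\beta$. Choose $k$ with
$$(\beta+\gamma,\alpha_k)>0.$$
Then $k\ne j$, since $\beta+\gamma\perp\alpha_j$. By Step 1 we may assume $\beta\notin\Phi_{jk}$. The roots $\beta$ and $\gamma$ have equal length, so by (F3) the numbers $(\beta,\alpha_k)$ and $(\gamma,\alpha_k)$ lie in one set $\{0,\pm c\}$. Their sum is positive, so neither is negative, and $(*)$ holds.

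Write the braid relation as
$$y_j\,g=g\,y_l,\qquad g=y_ky_j\cdots\ \ (m_{jk}-1\text{ letters}),\quad l\in\{j,k\}.\tag{$**$}$$
The path $P$ gives $e_\gamma=ge_\delta$. The second vertex $s_l\delta$ of $Q$ is lower than $\beta$. Indeed, otherwise $m_{jk}=2$ and $s_k\beta=\beta$, which would make $\alpha_k$ orthogonal to both $\beta$ and $\gamma$. Hence $y_l^2e_\delta=e_\delta$ by induction. Since the arrows into $\beta$ are good,
$$y_je_\beta=y_j^2e_\gamma=y_j^2g\,e_\delta=g\,y_l^2e_\delta=g\,e_\delta=e_\gamma.$$
This completes the induction.

**Step 3: negative roots.** Put $f_i=y_ie_i$. For any $j\neq k$, let $D$ be the common value of the two sides of $(**)$. By (b) we have $ge_l=e_j$, so
$$De_l=f_j,\qquad Dy_l=y_jD.$$
The same holds with $j$ and $k$ exchanged and $l$ replaced by the other of these two nodes. Thus $D$ carries the two lists $L_{jk}(e),L_{kj}(e)$ to the two lists $L_{jk}(f),L_{kj}(f)$, in some order. So $f$ satisfies (b).

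Steps 1 and 2 used only (b). Apply them to $f$, and set $e_{-\beta}=f_\beta$ for $\beta>0$. All arrows between negative roots are then good. The only remaining arrows are $\alpha_i\xrightarrow{i}-\alpha_i$, which is good by definition, and $-\alpha_i\xrightarrow{i}\alpha_i$, which is good by (a). ∎

## 3. Proof of Theorem 1

Write ${}^gz=gzg^{-1}$. Let $H$ be a group with a homomorphism $B\to H$, and denote the images of the $y_i$ again by $y_i$. Given elements $z_i(a)\in H$ with $z_i(0)=1$, put $y_i(a)=z_i(a)y_i$. Move the braid letters to the right in (R1)–(R3) and cancel them. These relations become, respectively,

$$z_i(a)\cdot{}^{y_i^2}z_i(b)={}^{y_i^2}z_i(a+b),\tag{1}$$

$$z_i(a)\cdot{}^{y_i}z_j(b)=z_j(b)\cdot{}^{y_j}z_i(a),\tag{2}$$

$$z_i(a)\cdot{}^{y_i}z_j(b)\cdot{}^{y_iy_j}z_i(c)=z_j(c)\cdot{}^{y_j}z_i(b+ac)\cdot{}^{y_jy_i}z_j(a).\tag{3}$$

Call a family of maps $z_\beta:A\to H$, $\beta\in\Phi$, *equivariant* if ${}^{y_i}z_\beta(a)=z_{s_i\beta}(a)$ for all $i,\beta,a$.

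**Claim.** *For an equivariant family, with $z_i=z_{\alpha_i}$, relations (1)–(3) are equivalent to (S0)–(S2).*

*Proof.* Put $\alpha=\alpha_i$ and $\beta=\alpha_j$. By equivariance, (1) says that $z_\alpha$ is additive, (2) says that $z_\alpha(a)$ and $z_\beta(b)$ commute, and (3) reads
$$z_\alpha(a)\,z_{\alpha+\beta}(b)\,z_\beta(c)=z_\beta(c)\,z_{\alpha+\beta}(b+ac)\,z_\alpha(a).\tag{3$'$}$$
These follow from (S0)–(S2), because $z_{\alpha+\beta}(b)$ commutes with both outer factors by (S1).

For the converse, equivariance lets us check each relation on one root, or one pair of roots, in each $W$-orbit. So (1) gives (S0), and with it (S1) for equal roots. By (F4), the other cases of (S1) reduce to (2), and to (3′) with $a=0$ or $c=0$.

Setting $b=0$ in (3′) gives (S2) for the pairs $(\alpha_i,\alpha_j)$ with $i<j$ adjacent. It remains to see that every admissible pair is conjugate to one of these. In type $A$ this is clear. In type $D$, (F4) moves the pair to some $(\alpha_i,\alpha_j)$ with $i,j$ adjacent. For a path $i-j-k$ in the diagram, $s_is_js_k$ sends $(\alpha_i,\alpha_j)$ to $(\alpha_j,\alpha_k)$. So every decreasing pair is conjugate to an increasing one:
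$$(n,n-1)\sim\dots\sim(3,2)\sim(2',3),\qquad(3,2')\sim(2,3).\qquad∎$$

Apply the Claim to the family $x_\beta$ in $H=S(\Phi,A)\rtimes B$. It shows that $\phi$ is a well-defined homomorphism.

Next take $H=Br(\Phi,A)$, with $y_i=y_i(0)$ and $z_i(a)=y_i(a)y_i^{-1}$. The $y_i$ satisfy the braid relations, and (1)–(3) hold. Let $B$ act by conjugation on the set $X$ of all maps $A\to H$, and put $e_i=z_i$.

Setting $b=0$ in (1) gives hypothesis (a) of the Root Lemma. Setting all parameters but one equal to $0$ in (2) and (3) gives hypothesis (b), one term at a time. So the $z_i$ extend to an equivariant family $z_\beta$, which satisfies (S0)–(S2) by the Claim. Hence
$$\psi:S(\Phi,A)\rtimes B\to Br(\Phi,A),\qquad x_\beta(a)\mapsto z_\beta(a),\quad y_i\mapsto y_i(0)$$
is a homomorphism. The maps $\phi$ and $\psi$ interchange the generating families $y_i(a)$ and $x_{\alpha_i}(a)y_i$, so they are mutually inverse. This proves Theorem 1. ∎

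The Pure Braid Lemma is now a corollary, since pure braids act trivially on $\Phi$. Adding the relations $y_i(0)^2=1$ gives the Kassel–Reutenauer theorem and its analogue in type $D$.

## 4. All root systems

In this section $A$ is commutative with $1$. Let $St(\Phi,A)$ be the usual Steinberg group, as in [LS, §1.3]. It is defined by (S0) and Chevalley's commutator formulas for non-proportional roots [St].

### 4.1 A correction is necessary

The type $D$ definition in [LS] omits the signs of the structure constants, and this changes the group.

**Proposition.** *For $n\ge3$ we have $S(D_n,A)\cong St(D_n,A/2A)$, and $y_i(2a)=y_i(0)$ in $Br(D_n,A)$.*

*Proof.* If $\alpha+\beta$ is a root, both $(\alpha,\beta)$ and $(\beta,\alpha)$ are admissible. Using (S2) twice, together with (S0) and (S1), gives
$$x_\alpha(a)x_\beta(1)=x_{\alpha+\beta}(a)\,x_\beta(1)x_\alpha(a)=x_{\alpha+\beta}(2a)\,x_\alpha(a)x_\beta(1).$$
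Every root is a sum of two roots, so each $x_\gamma(a)$ depends only on $a$ modulo $2A$. Over $A/2A$ the signs disappear, and (S0)–(S2) are the usual relations. The last assertion follows from Theorem 1. ∎

So Theorem 1 is correct with the definitions of [LS]. However, if $2A\neq0$, the assignment $y_i(a)\mapsto x_{\alpha_i}(a)y_i$ does not define a homomorphism $Br(D_n,A)\to St(D_n,A)\rtimes B$, whatever the action of $B$.

### 4.2 The general theorem

The general statement in [LS] leaves the signs of the action and the $G_2$ relation unspecified. We treat all choices at once.

A *signed action* of $B$ on $St(\Phi,A)$ is an action by automorphisms of the form
$${}^{y_i}x_\beta(a)=x_{s_i\beta}(\eta_{i,\beta}\,a),\qquad\eta_{i,\beta}=\pm1,$$
in which $y_i^2$ fixes each $x_{\alpha_i}(a)$. This includes every action through $W$ of the kind proposed in [LS, §1.3].

A signed action exists for every $\Phi$. For a Chevalley basis $(E_\beta)$, the Lie algebra automorphisms
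$$\tau_i=\exp(\operatorname{ad}E_{\alpha_i})\exp(-\operatorname{ad}E_{-\alpha_i})\exp(\operatorname{ad}E_{\alpha_i})$$
satisfy the braid relations, send $E_\beta$ to $\pm E_{s_i\beta}$, and satisfy $\tau_i^2E_{\alpha_i}=E_{\alpha_i}$ [T], [Al, §5]. They preserve the commutator formulas, so their signs define a signed action. We call it the Tits action.

With $m=m_{ij}$, a *parametrized braid relation* is a family of relations
$$y_i(a_1)\,y_j(a_2)\cdots=y_j(b_m)\,y_i(b_{m-1})\cdots,\qquad(b_1,\dots,b_m)=F_{ij}(a_1,\dots,a_m),\tag{R$_{ij}$}$$
with $m$ factors on each side, where $F_{ij}:A^m\to A^m$ is a function. Relations (R2), (R3) and the relation (B2) of [LS] have this form.

**Theorem 2.** *Fix any $\Phi$ and any signed action. For each $i\neq j$ there is exactly one function $F_{ij}$ for which the elements $x_{\alpha_i}(a)y_i$ of $St(\Phi,A)\rtimes B$ satisfy $(\mathrm R_{ij})$. Let $G$ have generators $y_i(a)$, relations (R1), and these relations $(\mathrm R_{ij})$ for at least one ordering of each pair of nodes. Then $y_i(a)\mapsto x_{\alpha_i}(a)y_i$ defines an isomorphism*
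$$\phi:G\longrightarrow St(\Phi,A)\rtimes B.$$

In particular, for any choice of signed action and parametrized braid relations, the map $\phi$ of [LS, Theorem 1.4.1] is an isomorphism whenever it is well defined.

*Proof.* Let $U_\beta=\{x_\beta(a):a\in A\}$, and let $\rho_1,\dots,\rho_m$ be $\Phi_{ij}^+$ in angular order from $\alpha_i$. We use the standard unique factorization in unipotent subgroups:

**(U)** Each map $a\mapsto x_\beta(a)$ is injective. For $p\le q$, every element of $\langle U_{\rho_p},\dots,U_{\rho_q}\rangle$ is uniquely a product $u_p\cdots u_q$ with $u_r\in U_{\rho_r}$. The same holds in the reverse order.

Here existence follows from the commutator formulas, and uniqueness already holds in the Chevalley group over $A$ [C, §5.1].

*The relations.* As in §3, put $y_i(a)=z_i(a)y_i$. Then (R1) becomes (1), which holds for $z_i=x_{\alpha_i}$, and $(\mathrm R_{ij})$ becomes
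$$z_i(a_1)\cdot{}^{y_i}z_j(a_2)\cdots=z_j(b_m)\cdot{}^{y_j}z_i(b_{m-1})\cdots.\tag{4}$$
In $St(\Phi,A)\rtimes B$ this reads
$$x_{\rho_1}(\pm a_1)\cdots x_{\rho_m}(\pm a_m)=x_{\rho_m}(\pm b_m)\cdots x_{\rho_1}(\pm b_1).$$
By (U), the function $F_{ij}$ exists and is unique, and $\phi$ is a homomorphism. Moreover $F_{ij}(\mathbf a)=\pm\mathbf a$ whenever $\mathbf a$ has at most one nonzero entry. In particular the elements $y_i=y_i(0)$ of $G$ satisfy the braid relations.

*Root subgroups in $G$.* Let $B$ act by conjugation on the set of subgroups of $G$. By (1), the set $Z_i=\{z_i(a):a\in A\}$ is a subgroup centralized by $y_i^2$, and $\phi$ maps it isomorphically onto $U_{\alpha_i}$. Relation (4) with one nonzero parameter gives hypothesis (b) for $e_i=Z_i$.

The Root Lemma now gives an equivariant family of subgroups $Z_\beta$. By conjugation, $\phi$ maps each $Z_\beta$ isomorphically onto $U_\beta$. Let $z_\beta(a)\in Z_\beta$ be the lift of $x_\beta(a)$. Since these lifts are unique, they are additive in $a$ and compatible with the action of $B$.

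*Commutator formulas.* Relation (4) says that every identity $u_1\cdots u_m=v_m\cdots v_1$ with $u_r,v_r\in U_{\rho_r}$ remains true for the lifts. Let $p<q$, $u\in U_{\rho_p}$ and $u'\in U_{\rho_q}$. The commutator formula and (U) give
$$u\,u'\in u'\,U_{\rho_{q-1}}\cdots U_{\rho_{p+1}}\,u,$$
which is an identity of that form. Lifting these identities shows that $Z_{\rho_p}$ normalizes $\langle Z_{\rho_{p+1}},\dots,Z_{\rho_m}\rangle$.

Hence $Z_{\rho_1}\cdots Z_{\rho_m}$ is a subgroup, and by (U) the map $\phi$ is injective on it. So the lifts satisfy every commutator formula for two roots of $\Phi_{ij}^+$. By (F4) and conjugation, they satisfy all the commutator formulas.

Thus $x_\beta(a)\mapsto z_\beta(a)$, $y_i\mapsto y_i(0)$ defines a homomorphism. As in §3, it is inverse to $\phi$. ∎

**Example.** Take the Tits action. For $m_{ij}=2$, relation $(\mathrm R_{ij})$ is (R2). For $m_{ij}=3$ we have
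$$\tau_iE_{\alpha_j}=[E_{\alpha_i},E_{\alpha_j}]=-\tau_jE_{\alpha_i},\qquad\tau_i\tau_jE_{\alpha_i}=E_{\alpha_j},$$
so $(\mathrm R_{ij})$ is
$$y_i(a)\,y_j(b)\,y_i(c)=y_j(c)\,y_i(-b-ac)\,y_j(a).$$
Thus negating one parameter in (R3) gives a presentation of $St(\Phi,A)\rtimes B$, with the usual Steinberg group, in all of the types $A$, $D$ and $E$.
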